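\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\uE}{\underline{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On extensions of groups acting properly on acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the class of groups acting with finite stabilizers on a finite-dimensional $R$-acyclic complex is not closed under extensions if $R$ is $\bbZ[1/\ell]$, $\bbZ_{(p)}$ or a field of positive characteristic. More generally, if some prime is invertible in $R$, then this class is closed under extensions exactly when $R$ is a $\bbQ$-algebra. The case $R=\bbZ$ remains open.
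\end{abstract}

\maketitle

\section{Introduction}
For a commutative ring $R\neq 0$ a CW complex is called \emph{$R$-acyclic} if it has the $R$-homology of a point. For a group $G$ let $\dim_R G$ be the smallest dimension of an $R$-acyclic $G$-CW complex with finite stabilizers, and put $\dim_RG=\infty$ if there is no such complex of finite dimension. Every model for the classifying space for proper actions $\uE G$ gives an upper bound for $\dim_RG$. The join of a $\bbZ$-acyclic complex with itself is contractible, so the groups with $\dim_\bbZ G<\infty$ form the class $\mathbf{H}_1\mathfrak{F}$ of Kropholler \cite{Kro}. At the other extreme, $\dim_\bbQ G$ is finite if and only if the rational cohomological dimension $\cd_\bbQ G$ is finite. If $N\leq G$ has finite index, then Serre's construction lets $G$ act on a product of $[G:N]$ copies of any $N$-complex, see Brown \cite[Section~VIII.3]{Bro}. This shows
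\begin{equation}\label{eq:serre}
\dim_RG\leq [G:N]\cdot\dim_RN.
\end{equation}

Now consider a short exact sequence $1\to N\to G\to Q\to 1$. If $N$ and $Q$ have finite-dimensional classifying spaces for proper actions and the orders of the finite subgroups of $Q$ are bounded, then $G$ has a finite-dimensional classifying space as well, see L\"uck \cite[Theorem~3.1]{Lue}. The \emph{extension problem} asks whether finite-dimensionality passes from $N$ and $Q$ to $G$ without any assumption on the torsion. It can be posed for $\uE G$, for the class $\mathbf{H}_1\mathfrak{F}$ and for $\dim_R$. For discussions of the problem and of its algebraic variants see Mislin \cite{Mis}, Gandini \cite{Gan} and Degrijse \cite{Deg}. There are dimension estimates in terms of the lengths of chains of finite subgroups, see L\"uck \cite[Theorem~6.4]{Lue} and Mart\'inez-P\'erez \cite{MP}. In the other direction, Leary and Nucinkis \cite{LN} and Leary and Petrosyan \cite{LP} found finite extensions which raise the dimension of the classifying space. In their examples the dimension grows by a bounded factor, so they do not lead to an extension of infinite dimension.

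In this article we show that the extension problem for $\dim_R$ has a negative answer for $R=\bbZ[1/\ell]$ and for $R=\bbF_p$.

\begin{thm}\label{thm:main}
Let $p$ and $\ell$ be different primes. There is a short exact sequence of countable groups $1\to N\to G\to Q\to 1$ with the following properties.
\begin{enumerate}
\item $N$ acts freely on a $3$-dimensional $\bbZ[1/\ell]$-acyclic complex.
\item $Q$ is a locally finite $p$-group. In particular, it acts on a tree with finite stabilizers.
\item $G$ does not act with finite stabilizers on any finite-dimensional $\bbF_p$-acyclic complex.
\end{enumerate}
\end{thm}

This decides the problem for all fields and for all subrings of $\bbQ$ other than $\bbZ$, see Section~\ref{sec:coeff}.

\begin{cor}\label{cor:rings}
Let $R\neq0$ be a commutative ring in which at least one prime is invertible. The class of groups $G$ with $\dim_RG<\infty$ is closed under extensions if and only if $R$ is a $\bbQ$-algebra.
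\end{cor}

Our method falls short of the integral versions of the problem. It gives no control over the kernel $N$ at the prime $\ell$, and the extension problems for $\mathbf{H}_1\mathfrak{F}$ and for $\uE G$ are left open.

Theorem~\ref{thm:main} is deduced from the next statement. It shows that for $R=\bbF_p$ the right-hand side of \eqref{eq:serre} cannot be replaced by any function of $\dim_RN$ alone, even if $N$ is normal and $G/N$ is a $p$-group.

\begin{prop}\label{prop:index}
Let $p$ and $\ell$ be different primes and let $n\geq1$. There are an infinite group $G_n$ and a normal subgroup $N_n$ of $p$-power index such that
\begin{enumerate}
\item $G_n$ is generated by $n+1$ elements, any $n$ of which generate a finite $p$-group,
\item $\cd_{\bbZ[1/\ell]}N_n\leq 2$.
\end{enumerate}
Moreover, $\dim_{\bbZ[1/\ell]}N_n\leq3$ and $\dim_{\bbF_p}G_n\geq n$.
\end{prop}

Infinite groups with the first property go back to Golod \cite{Gol}. The lower bound on the dimension comes from Smith theory and a Helly type argument, as in Farb \cite{Far} and in Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\k{a}tkowski \cite{ABJLMS}. The work lies in obtaining the second property at the same time. We construct $N_n$ as a colimit of groups in which every structure map, restricted to a subgroup of $\ell$-power index, factors through a virtually free group. For this we split a subgroup of finite index as a graph of groups and then make the vertex groups finite.

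Making quasiconvex subgroups of hyperbolic groups finite is a technique of Agol, Groves and Manning \cite[Appendix]{Agol}. Infinite sequences of quotients which preserve some form of largeness appear in Olshanskii and Osin \cite{OO} and in Ershov and Jaikin-Zapirain \cite{EJ}. Since we have to control the primes dividing all indices, we give a direct construction with graph products instead of using these results. It is modelled on the map of Haglund and Wise \cite{HW} from a special cube complex to the right-angled Artin group on its hyperplanes.

In Section~\ref{sec:fg} we show that there are also counterexamples in which $G$ and $Q$ are finitely generated.

\section{Graph products}\label{sec:graph}
For this section and the next we fix a prime $r$. All graphs are finite and simplicial, and we use the same symbol for a graph and its set of vertices. The \emph{star} $\st(s)$ of a vertex $s$ consists of $s$ and its neighbors. For a graph $\Lambda$ let
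\[W=W_r(\Lambda):=\langle s\in\Lambda\mid s^r=1,\ st=ts\text{ for adjacent }s,t\rangle.\]
For $T\subseteq\Lambda$ let $W_T\leq W$ be the subgroup generated by $T$. Killing the remaining generators defines a retraction $W\to W_T$, and $W_T$ is the group associated to the induced subgraph on $T$. If the vertices in $T$ are pairwise adjacent, then $W_T$ is a finite $r$-group. For every vertex $s$ the presentation gives a splitting
\begin{equation}\label{eq:split}
W=W_{\Lambda\setminus\{s\}}*_{W_{\st(s)\setminus\{s\}}}W_{\st(s)}.
\end{equation}
A word $s_1^{e_1}\cdots s_M^{e_M}$ with $0<e_i<r$ is \emph{reduced} if between any two occurrences of the same vertex $s$ there is a vertex outside $\st(s)$. Every element of $W$ is represented by a reduced word, since a representative with minimal $M$ is reduced.

We will use a variant of the Magnus embedding, compare Duchamp and Krob \cite{DK}. A \emph{walk} of length $k\geq0$ is a sequence $\omega=(s_1,\ldots,s_k)$ of vertices with $s_{i+1}\notin\st(s_i)$ for all $i$. Let $A$ be the $\bbF_r$-algebra which has the walks as a basis, where the product of two walks is their concatenation if this is a walk and is zero otherwise. It is graded by length. Since $(s)(t)=0$ for $t\in\st(s)$, the assignment $s\mapsto 1+(s)$ defines a homomorphism $\mu\colon W\to A^\times$. Let $c_\omega(w)$ denote the coefficient of $\omega$ in $\mu(w)$. If $w=s_1^{e_1}\cdots s_M^{e_M}$, then
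\begin{equation}\label{eq:coeff}
c_\omega(w)=\sum e_{i_1}\cdots e_{i_k},
\end{equation}
where the sum is taken over all $i_1<\cdots<i_k$ with $(s_{i_1},\ldots,s_{i_k})=\omega$. In particular, $\eps_s:=c_{(s)}\colon W\to\bbF_r$ is the homomorphism given by the exponent sum of $s$.

For $k\geq1$ let $D_k$ be the kernel of $W\to(A/A_{\geq k})^\times$. The image of this map lies in the finite $r$-group $1+A_{\geq1}/A_{\geq k}$. Thus $D_k$ is a normal subgroup of $r$-power index. It is invariant under the automorphisms of $\Lambda$, and $c_\omega$ is constant on the cosets of $D_k$ if $\omega$ has length less than $k$.

\begin{lemma}\label{lem:chain}
Let $s_1^{e_1}\cdots s_M^{e_M}$ be a reduced word representing $w\in W$, and let $\omega$ be a walk which is a subsequence of $(s_1,\ldots,s_M)$. Then there is a walk $\omega'$ with $c_{\omega'}(w)\neq0$ which contains $\omega$ as a subsequence.
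\end{lemma}
\begin{proof}
Among the walks which are subsequences of $(s_1,\ldots,s_M)$ and contain $\omega$ as a subsequence choose one of maximal length, and call it $\omega'$. By \eqref{eq:coeff} it suffices to show that $\omega'$ occurs in only one way. Suppose that it occurs at the positions $i_1<\cdots<i_k$ and also at $j_1<\cdots<j_k$, with $i_a<j_a$ for some $a$. Since the word is reduced, there is $q$ with $i_a<q<j_a$ and $s_q\notin\st(s_{i_a})$. The positions $i_1,\ldots,i_a,q,j_a,\ldots,j_k$ then give a longer walk which contains $\omega'$. This is a contradiction.
\end{proof}

Let $\Gamma$ be a finite group acting on $\Lambda$, and hence on $W$. We write the elements of $W\rtimes\Gamma$ as $g=w_g\gamma_g$ with $w_g\in W$ and $\gamma_g\in\Gamma$. A set $\mcT$ of subsets of $\Lambda$ is \emph{admissible} if it is $\Gamma$-invariant and every star is contained in a member of $\mcT$. Given such a set, we call a walk \emph{$m$-long} if it cannot be cut into $m$ consecutive, possibly empty pieces each of which lies in a member of $\mcT$. An $m$-long walk has length greater than $m$, and a walk containing an $m$-long walk as a subsequence is again $m$-long.

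Let $B_m\subseteq W$ be the set of products of $m$ elements of $\bigcup_{T\in\mcT}W_T$. It is closed under inverses and under the action of $\Gamma$, and it contains all words of length at most $m$. By \eqref{eq:coeff} we have
\begin{equation}\label{eq:vanish}
c_\omega(w)=0\quad\text{for all }w\in B_m\text{ and all $m$-long walks }\omega.
\end{equation}

A subgroup $K\leq W\rtimes\Gamma$ is called \emph{$\mcT$-wide} if for every $m$ there are $g\in K$ and an $m$-long walk $\omega$ with $c_\omega(w_g)\neq0$. We simply call $K$ \emph{wide} if the set of all proper subsets of $\Lambda$ is admissible and $K$ is wide with respect to it. Each element of $A$ involves only finitely many walks. So if $K$ is $\mcT$-wide, then the set $\{\mu(w_g)\mid g\in K\}$ is infinite, and in particular $K$ is infinite.

\begin{lemma}\label{lem:wide}
Assume that $\Lambda$ has at least two vertices and that any two vertices are joined by a walk. Let $K\leq W\rtimes\Gamma$ be a subgroup such that $\eps_s(K\cap W)\neq0$ for every $s\in\Lambda$. Then $K$ is wide.
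\end{lemma}
\begin{proof}
By the first assumption no star is all of $\Lambda$, so the set of proper subsets is admissible. The same assumption gives, for every $m$, a walk $\omega=(s_1,\ldots,s_k)$ consisting of $m$ consecutive blocks each of which contains every vertex. If $\omega$ is cut into $m$ pieces, then one of the blocks is not cut. Hence $\omega$ is $m$-long.

Choose $h_i\in K\cap W$ with $\eps_{s_i}(h_i)\neq0$. The coefficient of $\omega$ in
\[(\mu(h_1)-1)\cdots(\mu(h_k)-1)\]
is $\prod_i\eps_{s_i}(h_i)\neq0$. This product is a linear combination of elements $\mu(h)$ with $h\in K\cap W$. Therefore $c_\omega(h)\neq0$ for one of them.
\end{proof}

\section{Making subgroups finite}\label{sec:walls}
The following proposition is the inductive step of our construction. It makes all the groups $W_T$ with $T\in\mcT$ finite and returns a group to which it can be applied again.

\begin{prop}\label{prop:step}
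Let $\mcT$ be admissible and let $K\leq W_r(\Lambda)\rtimes\Gamma$ be finitely generated and $\mcT$-wide. Then there are a graph $\Lambda'$, a finite group $\Gamma'$ acting on $\Lambda'$ and a homomorphism $\rho\colon K\to W_r(\Lambda')\rtimes\Gamma'$ with the following properties.
\begin{enumerate}
\item The group $\rho(K)$ is wide.
\item There is a homomorphism $\Gamma'\to\Gamma$ whose kernel is an $r$-group and which sends $\gamma_{\rho(g)}$ to $\gamma_g$ for all $g\in K$.
\item There is a homomorphism $\psi$ defined on $W_r(\Lambda)\rtimes\Gamma$ such that $\psi(W_T)$ is a finite $r$-group for every $T\in\mcT$ and $K\cap\ker\psi\leq\ker\rho$.
\end{enumerate}
\end{prop}

We first construct $\psi$. It depends on an integer $k\geq2$, which will be chosen later. Let $U:=W/D_k$ and denote the projection $W\rtimes\Gamma\to U\rtimes\Gamma$ by $g\mapsto\bar g$. Let $U_T$ be the image of $W_T$ in $U$ and write $U_s:=U_{\st(s)}$.

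A \emph{wall} is a pair $(s,uU_s)$ with $s\in\Lambda$ and $u\in U$. The walls are the vertices of a graph $\mcW$, in which two different walls $(s,uU_s)$ and $(t,vU_t)$ are adjacent if there is $T\in\mcT$ with $s,t\in T$ such that some left coset of $U_T$ meets both $uU_s$ and $vU_t$. The group $U\rtimes\Gamma$ acts on $\mcW$ by
\[(v\gamma)\cdot(s,uU_s):=(\gamma s,\,v\gamma(u)U_{\gamma s}).\]
Since every star lies in a member of $\mcT$, we have
\begin{equation}\label{eq:adjacent}
u^{-1}v\in\overline{B_3}\quad\text{if }(s,uU_s)\text{ and }(t,vU_t)\text{ are equal or adjacent.}
\end{equation}
For $s\in\Lambda$ let $x_s$ be the wall $(s,U_s)$.

\begin{lemma}\label{lem:psi}
The assignments $s\mapsto x_s\bar s$ for $s\in\Lambda$ and $\gamma\mapsto\gamma$ for $\gamma\in\Gamma$ define a homomorphism
\[\psi\colon W\rtimes\Gamma\to W_r(\mcW)\rtimes(U\rtimes\Gamma).\]
For every $T\in\mcT$ the group $\psi(W_T)$ is a finite $r$-group.
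\end{lemma}
\begin{proof}
For $t\in\st(s)$ the element $\bar t$ fixes the wall $x_s$ and so commutes with it. Taking $t=s$ gives $(x_s\bar s)^r=1$. If $s$ and $t$ are adjacent, then $x_s$ and $x_t$ are adjacent, because $\st(s)$ lies in a member of $\mcT$. Hence $x_s,\bar s,x_t,\bar t$ commute pairwise. Finally, $\gamma x_s\bar s\gamma^{-1}=x_{\gamma s}\overline{\gamma s}$. So $\psi$ is well defined.

For $T\in\mcT$ the set $C:=\{(s,uU_s)\mid s\in T,\ u\in U_T\}$ is $U_T$-invariant and its elements are pairwise adjacent. Thus $\psi(W_T)$ is contained in the finite $r$-group $W_r(\mcW)_C\rtimes U_T$.
\end{proof}

The generators of $W$ have finite order, so every $w\in W$ can be written as a positive word $s_1\cdots s_M$. With $a_i:=s_1\cdots s_i$ we then have
\begin{equation}\label{eq:psi}
\psi(w)=(s_1,\bar a_0U_{s_1})(s_2,\bar a_1U_{s_2})\cdots(s_M,\bar a_{M-1}U_{s_M})\cdot\bar w.
\end{equation}
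In particular, $\psi(D_k)\leq W_r(\mcW)$.

\begin{lemma}\label{lem:count}
For every $h\in D_k\setminus D_{k+1}$ there is a wall $x$ with $\eps_x(\psi(h))\neq0$.
\end{lemma}
\begin{proof}
There is a walk $\omega$ of length $k$ with $c_\omega(h)\neq0$. Let $s$ be its last vertex and let $\omega'$ be the walk obtained by deleting it. Since $k\geq2$, the walk $\omega'$ is not empty, and it ends in a vertex outside $\st(s)$. Therefore $c_{\omega'}(at)=c_{\omega'}(a)$ for all $a\in W$ and $t\in\st(s)$. As $\omega'$ has length less than $k$, it follows that $c_{\omega'}(a)$ only depends on the wall $x=(s,\bar aU_s)$. Denote this value by $f(x)$.

Write $h=s_1\cdots s_M$ as a positive word. By \eqref{eq:coeff} and \eqref{eq:psi} we get
\[0\neq c_\omega(h)=\sum_{i\colon s_i=s}c_{\omega'}(a_{i-1})=\sum_x f(x)\,\eps_x(\psi(h)),\]
where the last sum is over the walls with first entry $s$.
\end{proof}

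\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $S=S^{-1}$ be a finite generating set of $K$. Choose $L$ such that for every $f\in S$ the element $w_f$ is a positive word of length at most $L$, and put $m:=3L+3$. Since $K$ is $\mcT$-wide, there are $y\in K$ and an $m$-long walk $\eta$ with $c_\eta(w_y)\neq0$.

The group $H:=K\cap W$ has finite index in $K$ and the set $\{\mu(w_g)\mid g\in K\}$ is infinite. Hence $\mu(H)$ is infinite. The subgroups $H\cap D_k$ have finite index in $H$ and their intersection is $H\cap\ker\mu$, so they do not stabilize. We can therefore choose $k\geq2$ greater than the length of $\eta$ such that there is an element
\[h\in(H\cap D_k)\setminus D_{k+1}.\]
We use this $k$ to define $U$, $\mcW$ and $\psi$. Since $c_\eta$ is constant on the cosets of $D_k$, it follows from \eqref{eq:vanish} that
\begin{equation}\label{eq:far}
w_y\notin B_mD_k.
\end{equation}

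Let $\Gamma'$ be the image of $K$ in $U\rtimes\Gamma$. By Lemma~\ref{lem:count} there is a wall $x$ with $\eps_x(\psi(h))\neq0$. Let $\Lambda'$ be the induced subgraph of $\mcW$ on the orbit $\Gamma'x$. The retraction $W_r(\mcW)\to W_r(\Lambda')$ is $\Gamma'$-equivariant, and we define $\rho$ as the composition
\[K\xrightarrow{\ \psi\ }W_r(\mcW)\rtimes\Gamma'\longrightarrow W_r(\Lambda')\rtimes\Gamma'.\]
Property (2) holds since $U$ is an $r$-group, and (3) holds by Lemma~\ref{lem:psi}. It remains to verify the assumptions of Lemma~\ref{lem:wide} for $\rho(K)$.

Every vertex of $\Lambda'$ has the form $\bar gx$ with $g\in K$. The element $\rho(ghg^{-1})$ lies in $W_r(\Lambda')$ and satisfies
\[\eps_{\bar gx}(\rho(ghg^{-1}))=\eps_x(\psi(h))\neq0.\]
This is the assumption on the exponent sums.

By \eqref{eq:psi}, for $f\in S$ the element $\psi(f)$ is a product of walls $(s,\bar bU_s)$ with $b\in B_L$, followed by $\bar f$. Writing $h$ as a word in $S$, we see that $\psi(h)$ is a product of $\Gamma'$-translates of such walls. The wall $x$ has to occur in this product. Hence $\Lambda'$ contains a wall $x_0=(s,\bar bU_s)$ with $b\in B_L$.

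Let $g\in K$ and assume that $\bar gx_0$ is equal or adjacent to $x_0$. By \eqref{eq:adjacent} we then have $b^{-1}w_g\gamma_g(b)\in B_3D_k$, and so $w_g\in B_{2L+3}D_k$. For $g=y$ this contradicts \eqref{eq:far}. The same is true for $g=fy$ with $f\in S$, because $w_{fy}=w_f\gamma_f(w_y)$ and $w_f\in B_L$. Thus $(x_0,\bar yx_0)$ and $(x_0,\bar f\bar yx_0)$ are walks in $\Lambda'$, and in particular $\Lambda'$ has at least two vertices. Translating the first walk by $\bar f$ shows that
\[(x_0,\ \bar f\bar yx_0,\ \bar fx_0)\]
is a walk as well. Being joined by a walk is a $\Gamma'$-invariant equivalence relation on $\Lambda'$, and we have shown that the class of $x_0$ is invariant under a generating set of $\Gamma'$. Since $\Gamma'$ acts transitively, any two vertices of $\Lambda'$ are joined by a walk.
\end{proof}

\section{Changing the prime}\label{sec:prime}
We will apply Proposition~\ref{prop:step} once for the prime $p$ and then infinitely often for the prime $\ell$. In between we need to move from one prime to the other.

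Let $\Gamma$ be a finite group acting on a graph $\Lambda$. Let $\wt\Lambda$ be the graph with vertex set $\Lambda\times\bbZ/p$ in which $(s,i)$ and $(t,j)$ are adjacent if and only if $s$ and $t$ are adjacent. The group $\wt\Gamma:=(\bbZ/p)^\Lambda\rtimes\Gamma$ acts on $\wt\Lambda$. Here $\Gamma$ acts on the first coordinate, and the standard generator $\tau_s\in(\bbZ/p)^\Lambda$ sends $(s,i)$ to $(s,i+1)$ and fixes the vertices with any other first coordinate. Let
\[\wt\mcT:=\{T\times\bbZ/p\mid T\subsetneq\Lambda\}.\]

\begin{lemma}\label{lem:prime}
Let $K\leq W_p(\Lambda)\rtimes\Gamma$ be wide. Then $\wt\mcT$ is admissible, and there is a homomorphism $\theta\colon W_p(\Lambda)\rtimes\Gamma\to W_\ell(\wt\Lambda)\rtimes\wt\Gamma$ such that $\theta(K)$ is $\wt\mcT$-wide.
\end{lemma}
\begin{proof}
The set $\wt\mcT$ is $\wt\Gamma$-invariant. The star of $(s,i)$ is contained in $\st(s)\times\bbZ/p$, and $\st(s)\neq\Lambda$. So $\wt\mcT$ is admissible.

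Define $\theta(\gamma):=\gamma$ for $\gamma\in\Gamma$ and $\theta(s):=(s,0)^{-1}\tau_s\,(s,0)$ for $s\in\Lambda$. The element $\theta(s)$ has order $p$ and $\gamma\theta(s)\gamma^{-1}=\theta(\gamma s)$. If $s$ and $t$ are adjacent, then $(s,0)$ and $\tau_s$ commute with $(t,0)$ and $\tau_t$. Hence $\theta$ is a homomorphism.

Given $m$, choose $g\in K$ and an $m$-long walk $\omega$ in $\Lambda$ with $c_\omega(w_g)\neq0$. Let $s_1^{e_1}\cdots s_M^{e_M}$ be a reduced word for $w_g$. We have $\theta(s^e)=(s,0)^{-1}(s,e)\,\tau_s^e$. Moving all elements of $\wt\Gamma$ to the right gives
\[w_{\theta(g)}=\prod_{i=1}^M(s_i,j_i)^{\ell-1}(s_i,j_i+e_i)\]
for suitable $j_i\in\bbZ/p$. This word is reduced. Indeed, $j_i\neq j_i+e_i$, so two occurrences of the same vertex come from different indices $i<i'$ with $s_i=s_{i'}$, and between these there is an index $q$ with $s_q\notin\st(s_i)$.

By \eqref{eq:coeff} the walk $\omega$ is a subsequence of $(s_1,\ldots,s_M)$. The corresponding vertices $(s_i,j_i)$ form a walk in $\wt\Lambda$, which is $m$-long with respect to $\wt\mcT$. By Lemma~\ref{lem:chain} there is an $m$-long walk $\omega'$ in $\wt\Lambda$ with $c_{\omega'}(w_{\theta(g)})\neq0$.
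\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We need two well-known lemmas and include their proofs. The first one turns a bound on the cohomological dimension into an action.

\begin{lemma}\label{lem:realize}
Let $R$ be a subring of $\bbQ$, let $d\geq2$ and let $G$ be a group with $\cd_RG\leq d$. Then $G$ acts freely on an $R$-acyclic complex of dimension at most $d+1$.
\end{lemma}
\begin{proof}
Let $Y$ be the $d$-skeleton of a model for $EG$. Since $\cd_RG\leq d$, the image of $C_d(Y;R)\to C_{d-1}(Y;R)$ is a projective $RG$-module. Hence the kernel $H_d(Y;R)$ is projective as well. By the Eilenberg swindle we can make it free by attaching sufficiently many free orbits of $d$-cells along constant maps. The Hurewicz theorem gives $H_d(Y;R)\cong\pi_d(Y)\otimes R$. After multiplying the elements of an $RG$-basis by units of $R$, they are therefore represented by maps $S^d\to Y$. Attaching free orbits of $(d+1)$-cells along these maps yields an $R$-acyclic complex.
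\end{proof}

The second one is the fixed point argument from \cite{Far,ABJLMS}.

\begin{lemma}\label{lem:helly}
Let $G$ be an infinite group generated by elements $a_0,\ldots,a_n$, any $n$ of which generate a finite $p$-group. Then $\dim_{\bbF_p}G\geq n$.
\end{lemma}
\begin{proof}
Let $X$ be a finite-dimensional $\bbF_p$-acyclic $G$-CW complex with finite stabilizers, and let $X_i$ be the fixed set of $a_i$. By Smith theory the fixed set of a finite $p$-group acting on such a complex is again $\bbF_p$-acyclic, see \cite[Theorem~VII.10.5]{Bro}. So every intersection of at least one and at most $n$ of the subcomplexes $X_i$ is $\bbF_p$-acyclic. The intersection of all of them is empty because $G$ is infinite. By the Mayer--Vietoris spectral sequence $Y:=\bigcup_iX_i$ has the $\bbF_p$-homology of the nerve of this cover, which is $S^{n-1}$. Hence $H_n(X,Y;\bbF_p)\cong\wt H_{n-1}(Y;\bbF_p)\neq0$ and $\dim X\geq n$.
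\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Let $\Lambda$ be the graph with vertices $a_0,\ldots,a_n$ and no edges, and let $F:=W_p(\Lambda)$. With $\Gamma=1$ the group $F$ is wide by Lemma~\ref{lem:wide}. Proposition~\ref{prop:step} for $r=p$ gives a quotient of $F$ which is a wide subgroup of $W_p(\Lambda')\rtimes\Gamma'$, where $\Gamma'$ is a finite $p$-group. In this quotient any $n$ of the generators $a_i$ generate a finite $p$-group. By Lemma~\ref{lem:prime} it surjects onto a subgroup
\[K_0\leq W_\ell(\Lambda_0)\rtimes P\]
which is $\mcT_0$-wide for some admissible set $\mcT_0$. Here $P=(\bbZ/p)^{\Lambda'}\rtimes\Gamma'$ is again a finite $p$-group.

Now we apply Proposition~\ref{prop:step} repeatedly for $r=\ell$. In the first step we use $\mcT_0$, and in all later steps we use the set of proper subsets. We obtain surjections
\[F\to K_0\to K_1\to K_2\to\cdots,\]
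where for $i\geq1$ the group $K_i$ is a wide subgroup of $W_\ell(\Lambda_i)\rtimes\Gamma_i$. We also obtain homomorphisms $\Gamma_i\to P$ whose kernels are $\ell$-groups, and the induced maps $K_i\to P$ are compatible with the surjections. Let $M_i$ be the kernel of $K_i\to P$ and define
\[G_n:=\colim_iK_i,\qquad N_n:=\ker(G_n\to P)=\colim_iM_i.\]
Then $N_n$ has $p$-power index and (1) holds. If $G_n$ were finite, the kernel of $F\to G_n$ would be finitely generated, and so $K_i\cong G_n$ for large $i$. This is impossible because wide groups are infinite.

To prove (2), let $R:=\bbZ[1/\ell]$, let $Z$ be an $RN_n$-module and let $j\geq2$. We claim that for $i\geq1$ the map
\begin{equation}\label{eq:zero}
H_j(M_i;Z)\to H_j(M_{i+1};Z)
\end{equation}
is zero. Write $W:=W_\ell(\Lambda_i)$ and $H:=K_i\cap W$. The quotient $M_i/H$ embeds into the kernel of $\Gamma_i\to P$, so $[M_i:H]$ is a power of $\ell$. The composition of the transfer with $H_j(H;Z)\to H_j(M_i;Z)$ is multiplication by this index, see \cite[Proposition~III.9.5]{Bro}. Hence the latter map is surjective.

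Let $\psi$ be the homomorphism from Proposition~\ref{prop:step}(3) for the step from $K_i$ to $K_{i+1}$. Choose a vertex $s\in\Lambda_i$. The three subsets occurring in \eqref{eq:split} are proper, so
\[V:=\psi(W_{\Lambda_i\setminus\{s\}})*_{\psi(W_{\st(s)\setminus\{s\}})}\psi(W_{\st(s)})\]
is an amalgamated product of finite $\ell$-groups. By \eqref{eq:split} the restriction of $\psi$ to $W$ factors as $W\to V\to\psi(W)$. Let $V'$ be the image of $H$ in $V$. Since $H\cap\ker\psi$ maps trivially to $K_{i+1}$, the map $H\to M_{i+1}$ factors through $V'$. The group $V'$ acts on the Bass--Serre tree of $V$, and its stabilizers are finite $\ell$-groups. So the cellular chain complex of this tree is a projective $RV'$-resolution of $R$ of length one, and $H_j(V';Z)=0$. Thus $H_j(H;Z)\to H_j(M_{i+1};Z)$ is zero. Together with the surjectivity above this proves that \eqref{eq:zero} is zero.

Group homology commutes with directed colimits, and therefore $H_j(N_n;Z)=0$ for all $Z$ and all $j\geq2$. For a countable group the cohomological dimension over $R$ exceeds the homological dimension by at most one, see Bieri \cite[Theorem~4.6]{Bie}. Hence $\cd_RN_n\leq2$. The two remaining estimates follow from Lemmas~\ref{lem:realize} and~\ref{lem:helly}.
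\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the free product of the groups $G_n$ for $n\geq1$, let $Q:=\bigoplus_{n\geq1}G_n/N_n$ and let $N$ be the kernel of the natural surjection $G\to Q$. The group $Q$ is a countable locally finite $p$-group. It is thus an ascending union of finite groups, and so it acts on a tree with finite stabilizers.

We have $N\cap G_n=N_n$. By the Kurosh subgroup theorem $N$ is a free product of a free group and of conjugates of the groups $N_n$. Hence $\cd_{\bbZ[1/\ell]}N\leq2$, and (1) follows from Lemma~\ref{lem:realize}. Finally, $G$ contains every $G_n$, so $\dim_{\bbF_p}G\geq n$ for all $n$.
\end{proof}

\section{Other coefficients}\label{sec:coeff}
\begin{proof}[Proof of Corollary~\ref{cor:rings}]
First let $R$ be a $\bbQ$-algebra. Then a complex is $R$-acyclic if and only if it is $\bbQ$-acyclic. The rational chain complex of a $\bbQ$-acyclic $G$-CW complex with finite stabilizers is a projective resolution of $\bbQ$. Together with Lemma~\ref{lem:realize} this shows that $\dim_RG$ is finite if and only if $\cd_\bbQ G$ is finite. For an extension $1\to N\to G\to Q\to1$ the Lyndon--Hochschild--Serre spectral sequence gives $\cd_\bbQ G\leq\cd_\bbQ N+\cd_\bbQ Q$. So the class is closed under extensions.

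Now assume that $R$ is not a $\bbQ$-algebra. Choose a prime $\ell$ which is invertible in $R$ and a prime $p$ which is not, and take the sequence from Theorem~\ref{thm:main}. Every $\bbZ[1/\ell]$-acyclic complex is $R$-acyclic, so $\dim_RN\leq3$ and $\dim_RQ\leq1$. If $X$ is $R$-acyclic, then its augmented cellular chain complex over $R$ is contractible. It stays so after tensoring with the non-zero $\bbF_p$-algebra $R/pR$, and hence $X$ is $\bbF_p$-acyclic. This shows $\dim_RG=\infty$.
\end{proof}

\begin{rem}
The prime $\ell$ is inverted at two places in the proof of Proposition~\ref{prop:index}, namely for the transfer and for the finite groups in the amalgam $V$. Since $\cd_{\bbZ[1/\ell]}N$ is finite, all finite subgroups of $N$ are $\ell$-groups. An integral counterexample along these lines would in addition need an action of $N$ with finite stabilizers on a finite-dimensional $\bbF_\ell$-acyclic complex. Our construction does not provide one.
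\end{rem}

\section{Finitely generated examples}\label{sec:fg}
The groups $G$ and $Q$ in Theorem~\ref{thm:main} are not finitely generated. We can change this by applying the embedding of Higman, Neumann and Neumann \cite{HNN} to both of them at once.

\begin{prop}\label{prop:fg}
Let $p$ and $\ell$ be different primes. There is a short exact sequence $1\to N^*\to G^*\to Q^*\to1$ such that $G^*$ is generated by two elements, $N^*$ acts freely on a $3$-dimensional $\bbZ[1/\ell]$-acyclic complex, $Q^*$ has a $2$-dimensional model for $\uE Q^*$, and $\dim_{\bbF_p}G^*=\infty$.
\end{prop}
\begin{proof}
Take the sequence from Theorem~\ref{thm:main} and enumerate $G$ as $g_0=1,g_1,g_2,\ldots$. Let $E$ be the free group on $a$ and $b$. The families $(b^{-i}ab^i)_{i\geq0}$ and $(g_ia^{-i}ba^i)_{i\geq0}$ are bases of free subgroups of $G*E$, as one sees by projecting to $E$. So we can form the HNN extension
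\[G^*:=\langle G*E,\,t\mid t^{-1}b^{-i}ab^it=g_ia^{-i}ba^i\text{ for all }i\geq0\rangle.\]
It is generated by $a$ and $t$. It contains $G$, so $\dim_{\bbF_p}G^*=\infty$. Define $Q^*$ in the same way from $Q*E$ and the images of the $g_i$, and let $N^*$ be the kernel of the induced surjection $G^*\to Q^*$.

Both the vertex group $Q*E$ and the edge group of $Q^*$ act on trees with finite stabilizers. These trees are classifying spaces for proper actions. The associated tree of spaces over the Bass--Serre tree is a $2$-dimensional model for $\uE Q^*$.

The edge group of $G^*$ maps injectively to $Q^*$. Hence $N^*$ acts on the Bass--Serre tree of $G^*$ with trivial edge stabilizers, and its vertex stabilizers are conjugates of the kernel of $G*E\to Q*E$. By the Kurosh subgroup theorem this kernel is a free product of a free group and of copies of $N$. The same is then true for $N^*$. Therefore $\cd_{\bbZ[1/\ell]}N^*\leq2$, and Lemma~\ref{lem:realize} finishes the proof.
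\end{proof}

\end{document}
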